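# Phase separation in place of a gapless spin liquid for Rydberg excitations in a honeycomb lattice with density-dependent Peierls phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohler, Kiefer-Emmanouilidis and Fleischhauer [Phys. Rev. Research **5**, 013157 (2023)] reported two disordered phases of Rydberg spin excitations with density-dependent complex hopping on the half-filled honeycomb lattice. One has since been identified numerically as a gapped chiral spin liquid. The other appears at large negative values of the coupling $g$ and was proposed as a gapless chiral spin liquid. We prove that, for all sufficiently negative $g$, the system instead phase separates in the thermodynamic limit. Every translation-invariant ground state at half filling is a mixture of the completely filled lattice and a dilute gas. As $g\to-\infty$, the $S^z$ correlations saturate uniformly in the distance and the spin chirality vanishes. The proof combines an exact classification of the zero modes of the nonlinear hopping with a variational argument in which dense clusters are located by a weak measurement and replaced by gas. The threshold in $g$ is finite but is not computed. At $g=-5$, an explicit phase-separated state already has a lower energy per particle than the one reported from exact diagonalization.

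## I. Introduction

Arrays of Rydberg atoms realize frustrated spin models whose Hamiltonians are known microscopically, which makes them a natural place to look for quantum spin liquids [1]. Dipolar spin-orbit coupling adds a further ingredient: an excitation can hop with a complex amplitude that depends on the state of a third atom [2,3].

Ohler, Kiefer-Emmanouilidis and Fleischhauer [4] studied such excitations on the honeycomb lattice by exact diagonalization (ED). Besides a condensate and a $120^\circ$ phase, they found two regimes without apparent spin order. Phase II lies at $0.4\lesssim g\lesssim0.9$, where $g$ is the relative strength of the nonlinear hopping. Tarabunga *et al.* [5] identified it with a $\nu=1/2$ chiral spin liquid, and a self-consistent parton theory supports this [6]. Phase I lies at large negative $g$. It showed no spin gap, a large spin chirality and little sensitivity to boundary twists, and was put forward as a candidate for a gapless chiral spin liquid. To our knowledge its nature has remained open.

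Here we determine the ground states of this Hamiltonian at large negative $g$, directly in the thermodynamic limit. They have long-range order: the excitations collect in completely filled domains, which coexist with a dilute gas.

Phase separation caused by correlated hopping has been seen numerically for other hard-core boson models [7]. The closest rigorous results concern the Falicov-Kimball model [8] and the asymmetric Hubbard model [9], where one species is static or heavy. Quantum Pirogov-Sinai theory [10,11] and the recent quantum Peierls argument of Yin and Lucas [12] treat perturbations of classical models. In our problem the dominant part of the Hamiltonian is itself a gapless, complex hopping term. We keep Peierls' idea of gaining energy by erasing an interface [13]. We combine it with coarse-grained densities, as in Ref. [14], and with the IMS localization formula [15].

Our theorem concerns phase I only, and we prove nothing about phase II. It also gives no numerical value for the threshold in $g$.

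In Sec. II we write the nonlinear part of the Hamiltonian as a sum of positive terms. Sec. III gives a variational bound, the main theorem and its consequences. Sec. IV analyzes the strong-coupling limit, and Sec. V completes the proof. Longer-range hopping is treated in Sec. VI, and Sec. VII summarizes.

## II. Model of Rydberg excitations on the honeycomb lattice

The Hamiltonian of Ref. [4] is

$$
H=-J\sum_{\langle i,j\rangle}b_j^\dagger b_i-2gJ\sum_{\langle\langle i,j\rangle\rangle}b_j^\dagger b_i\,e^{\pm 2\pi \mathrm i/3}(1-n_{ij})+2gJ\sum_{\langle i,j\rangle}n_in_j . \tag{1}
$$

The $b_i$ are hard-core bosons, $J>0$, and the sums run over ordered pairs. The operator $n_{ij}$ is the occupation of the common neighbor of $i$ and $j$. The sign of the phase is fixed by the sense of rotation about that site.

Label the neighbors $l_0,l_1,l_2$ of a site $l$ cyclically, so that the hop $l_{k+1}\to l_k$ carries the phase $e^{2\pi\mathrm i/3}$. Define

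$$
D_l=\sum_{k=0}^2e^{2\pi\mathrm ik/3}\,b_{l_k},\qquad P_l=(1-n_l)\,D_l^\dagger D_l\ge0,\qquad P=\sum_lP_l . \tag{2}
$$

The off-diagonal part of $P$ is the nonlinear hopping. Its diagonal part is $3N-\sum_{\langle i,j\rangle}n_in_j$, where $N$ is the particle number. With $T=\sum_{\langle i,j\rangle}b_j^\dagger b_i$, we therefore have for $g<0$

$$
H=2|g|J\,(P-tT-3N),\qquad t=\frac1{2|g|}. \tag{3}
$$

At fixed $N$ it suffices to study $P-tT$.

We label unit cells by $u\in\mathbb Z^2$, with the site $B(u)$ adjacent to $A(u)$, $A(u+e_1)$ and $A(u+e_2)$. Distances between cells are measured in the maximum norm. Let $P_u=P_{A(u)}+P_{B(u)}$. Write $T=\sum_uT_u$ by sharing each bond equally between its two ends. We use the following properties.

* $P_u$ and $T_u$ are Hermitian, act on the $3\times3$ block of cells centered at $u$, and annihilate states in which this block is full.
* Their off-diagonal elements move one particle by at most one cell, and $\|T_u\|\le10$.
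* $P_u$ is at most three times the particle number in the block, because $D_l^\dagger D_l\le3\sum_kn_{l_k}$.

For a translation-invariant state $\omega$ of the infinite lattice, let $\rho(\omega)$ be the mean occupation per site, and set

$$
f(\rho)=\min_{\omega:\ \rho(\omega)=\rho}\ \omega(P_u-tT_u). \tag{4}
$$

We call the minimizers *ground states of density $\rho$*. By the standard theory of the thermodynamic limit [16], they include every limit of position-averaged ground states at fixed $N$ on growing tori, with periodic or twisted boundary conditions. The function $f$ is convex, with $f(0)=f(1)=0$ and $-10t\le f\le0$. The completely filled state is denoted by $\omega_{\rm full}$.

## III. Ground-state phases at negative coupling

### A. Mean-field approximation

In the product state $\bigotimes_i\big(\sqrt{1-\rho}\,|0\rangle+\sqrt\rho\,|1\rangle\big)$ one has $\langle D_l^\dagger D_l\rangle=3\rho^2$. The expectation of $P-tT$ per site is then

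$$
3\rho(1-\rho)(\rho-t). \tag{5}
$$

The energy per hole, $3\rho(\rho-t)$, is smallest at $\rho=t/2$. For $|g|>1/2$ this density is below one half. Half filling can then be reached by combining a domain of density $t/2$ with a filled domain, whose energy is zero. This gives a rigorous bound on the ground-state energy per particle of Eq. (1) in the thermodynamic limit:

$$
\frac EN\le-6|g|J-\frac{3J}{8|g|}. \tag{6}
$$

At $g=-5$ the right side is $-6.015\,|g|J$. The value reported in Ref. [4] for 24 sites is $-5.493\,|g|J$. Thus the energy of the cluster state is well above that of the bulk.

An upper bound does not establish phase separation, since a correlated liquid or a pattern of finite droplets could have a still lower energy. The next result excludes these possibilities at strong coupling.

### B. Full Hamiltonian

**Theorem.** *For every $\eta\in(0,1/2)$ there is a finite $g_0$ such that the following holds for all $g\le-g_0$. The function $f$ is linear on $[\eta,1]$, and every ground state of density $\rho\in[\eta,1]$ has the form*

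$$
\omega=w\,\omega_{\rm full}+(1-w)\,\omega_{\rm gas},\qquad \rho(\omega_{\rm gas})\le\eta, \tag{7}
$$

*where $0\le w\le1$ and $\omega_{\rm gas}$ is translation invariant.*

The dense component contains no holes at all, even at finite $g$. At half filling its weight satisfies $1/2-\eta\le w\le1/2$. In the gas, each site has mean occupation at most $2\eta$. This determines the observables used to characterize phase I.

*Spin order.* With $S_i^z=n_i-1/2$ we have $S_i^zS_j^z=\frac14-\frac12(n_i-n_j)^2$. Since $(n_i-n_j)^2\le n_i+n_j$,

$$
\omega(S_i^zS_j^z)\ge\tfrac14-2\eta\qquad\text{for all sites } i,j. \tag{8}
$$

The total magnetization vanishes at half filling, so Eq. (8) is almost saturated long-range order. No ground state is a spin liquid.

*Spin chirality.* The operator $\boldsymbol\sigma_i\cdot(\boldsymbol\sigma_j\times\boldsymbol\sigma_k)$ has norm $2\sqrt3$. It annihilates states in which the three sites are all empty or all occupied. Its expectation $\chi$ therefore obeys

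$$
|\chi|\le12\sqrt3\,\eta. \tag{9}
$$

*Spin gap.* Because $f$ is linear, the chemical potential is constant on $(\eta,1)$. There is no spin gap, and the compressibility is infinite.

These results suggest an interpretation of the ED data. The spin gap vanishes because particles can pass between the two phases. The chirality comes from the interface, which occupies much of a 24-site cluster. The order (8) is easy to miss, since its Bragg peak would lie at zero momentum, where the $S^z$ structure factor vanishes identically at fixed $N$ and half filling.

## IV. Nature of the strong-coupling limit

### A. Zero modes of the nonlinear hopping

Call an $r\times r$ block $W$ of cells *mixed* if it contains at least three particles and at least one hole. Let $q_W$ be the projector onto such configurations.

**Lemma 1.** *For every $r$ there are finite constants $R_r$ and $C_r$ such that*

$$
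q_W\le C_r\sum_{u:\ \operatorname{dist}(u,W)\le R_r}P_u . \tag{10}
$$

*Proof.* The equation $P_l\psi=0$ is equivalent to $(1-n_l)D_l\psi=0$. Fix all sites other than the neighbors of $l$, with $l$ empty. The operator $D_l$ is injective on states in which three neighbors are occupied. It is also injective on those with two, where its $3\times3$ matrix has a determinant of modulus 2. With one occupied neighbor the condition reads

$$
\psi_0+e^{2\pi\mathrm i/3}\psi_1+e^{4\pi\mathrm i/3}\psi_2=0,
$$

a triangle equation of the type studied in Ref. [17]. It has no solution with exactly one nonzero amplitude. The configurations with nonzero amplitude in $\psi$ thus obey two rules at $l$.

* **(R1)** A hole at $l$ has at most one occupied neighbor.
* **(R2)** If it has one, that particle can be *moved through $l$*: at least one of the two configurations obtained by transferring it to another neighbor of $l$ also has nonzero amplitude.

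In finite dimension, Eq. (10) holds for some $C_r$ as soon as $q_W$ annihilates the kernel of the right side. Suppose this fails for every radius $R$. Then there are zero modes $\psi_R$ on growing regions, each containing a configuration that is mixed in $W$. Let $\mathcal Z$ be the set of all pointwise limits, along sequences $R\to\infty$, of configurations occurring in $\psi_R$. By compactness, $\mathcal Z$ contains a configuration mixed in $W$ and obeys (R1) and (R2) at every site.

We show that a configuration in $\mathcal Z$ with a hole has at most one particle on each sublattice, which is a contradiction. Only configurations with a hole are considered from now on. Moves preserve this property.

*Step 1: no site has two occupied neighbors.* For holes this is (R1). Suppose a particle has exactly two occupied neighbors. Moving it through its empty neighbor leaves a hole that violates (R1).

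Suppose next that some particle has three occupied neighbors. The lattice is connected and not full, so we can choose such a particle $m$ with a neighbor $i$ that is adjacent to a hole. Move $i$ through this hole. The lattice has no cycles of length four, so the new position is not adjacent to $m$. Now $m$ has exactly two occupied neighbors, which was just excluded.

*Step 2: a particle can be moved through any neighbor $l$, with all other particles on its sublattice fixed.* If $l$ is empty, this is (R2). If $l$ is occupied, it has an empty neighbor by Step 1. We first move the particle at $l$ through that neighbor, which changes only the other sublattice, and then apply (R2).

*Step 3: no sublattice holds two particles.* Otherwise let $d$ be the smallest graph distance, within a triangular sublattice, between two such particles in any of the configurations considered. Step 1 gives $d\ge2$. On sublattice $A$, a displacement $v$ has length $\max(|v_1|,|v_2|,|v_1+v_2|)$.

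The two rules are invariant under all symmetries of the honeycomb graph. Exchanging the particles if necessary, we may therefore place them at $A(0,0)$ and $A(k,d-k)$ with $0<k\le d$. Move the first through $B(0,0)$, to $A(1,0)$ or $A(0,1)$. The distance becomes $d-1$, unless $k=d$ and the new position is $A(0,1)$. In that case move the second particle from $A(d,0)$ through $B(d-1,0)$. It arrives at $A(d-1,0)$ or $A(d-1,1)$, both at distance $d-1$ from $A(0,1)$. This contradicts the minimality of $d$. $\square$

The nonlinear hopping thus admits no zero-energy liquid at any density strictly between zero and one.

### B. Energy of an interface

Fix $\delta>0$ with $1/\delta\ge32$ an integer, and an integer $r\ge2/\sqrt\delta$. Let $\ell$ be a multiple of $4r/\delta$, and set

$$
\nu=\delta\ell^2 .
$$

Divide the lattice into *boxes* of $\ell\times\ell$ cells. Two boxes are neighbors if they share an edge or a corner. For a box $x$, let $N_x$ be its particle number. Let $x^+$ and $x^{++}$ be the box enlarged on every side by $\ell/4$ and $\ell/2$ cells, respectively.

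**Lemma 2.** *There is a constant $c>0$, independent of $\delta$, with the following property. For $\ell$ sufficiently large, depending on $\delta$ and $r$, there are operators $m_x$, diagonal in the occupation basis, with*

$$
0\le m_x\le\sum_{u\in x^{++}}P_u . \tag{11}
$$

*In every configuration with $N_x\ge\nu$ they satisfy:*

*(a) $m_x\ge c$, unless $x^+$ is full;*

*(b) $m_x\ge c\sqrt\nu$, if $N_y\le2\nu$ for $y=x$ or for a neighbor $y$ of $x$.*

*Proof.* Let $Q_3$ count the mixed $3\times3$ blocks whose lower left cell lies in $x^+$. Let $Q_r$ count the mixed blocks in a tiling of $x$ by $r\times r$ blocks. Summing Eq. (10) gives, for large $\ell$,

$$
Q_3\le\kappa_3\sum_{u\in x^{++}}P_u,\qquad Q_r\le\kappa_r\sum_{u\in x^{++}}P_u .
$$

Here $\kappa_3$ is an absolute constant and $\kappa_r$ depends only on $r$. Put $m_x=Q_3/(2\kappa_3)+Q_r/(2\kappa_r)$ and $c=1/(24\kappa_3)$. Then Eq. (11) holds.

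The $r\times r$ blocks with at most two particles hold at most $2\ell^2/r^2\le\nu/2$ particles in total. So either the mixed blocks or the full blocks hold at least $\nu/4$ particles. In the first case $Q_r\ge\nu/(8r^2)$, and both claims follow for large $\ell$.

In the second case, call a cell $u$ *solid* if the $2\times2$ block with lower left cell $u$ is full. The box $x$ contains at least $\nu(r-1)^2/(8r^2)\ge\nu/32$ solid cells. If exactly one of $u$ and $u+e_i$ is solid, the $3\times3$ block at $u$ is mixed. Hence $2Q_3$ is at least the number of edges in $x^+$ that join a solid to a non-solid cell. If $x^+$ contains a hole, there is at least one such edge, which proves (a).

For (b), note that $x^+$ contains at least $\ell^2/16\ge2\nu$ cells of $y$. At most $\nu$ of them are solid, since each solid cell holds two particles. So $x^+$ contains at least $\nu/32$ cells of each type.

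A square grid with at least $s$ cells of each of two types has at least $\sqrt s$ edges between the types. This is clear if every row, or every column, contains both types. Otherwise some row and some column are uniform, necessarily of the same type. Each cell of the other type then lies in a nonuniform row and a nonuniform column, so there are at least $\sqrt s$ nonuniform rows or columns.

It follows that $Q_3\ge\frac12\sqrt{\nu/32}\ge\sqrt\nu/12$, which proves (b). $\square$

The power $\sqrt\nu=\sqrt\delta\,\ell$ is essential. We will see that cutting through a gas of density of order $\delta$ costs only of order $\delta\ell$ per box.

## V. Instability of dense clusters

### A. Reduction to ergodic states

Take $\delta\le\eta/2$, and let $2\mu$ be the slope of a supporting line of $f$ at $\rho=2\delta$. The bounds on $f$ give $|2\mu|\le5t/\delta$. Define

$$
h_u=P_u+v_u,\qquad v_u=-tT_u+\mu\,(2-n_{A(u)}-n_{B(u)}). \tag{12}
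$$

The operator $v_u$ annihilates states in which its $3\times3$ block is full, and

$$
\|v_u\|\le\tau:=10t+5t/\delta .
$$

Let $e$ be the minimum of $\omega(h_u)$ over all translation-invariant states. We have $e\le0$ because $\omega_{\rm full}(h_u)=0$. By the choice of $\mu$, there is a minimizer $\omega_0$ of density $2\delta$.

We use two standard facts [16]. Every translation-invariant state is a mixture of ergodic ones. In an ergodic state, the average of a local observable over a growing square has vanishing variance.

**Proposition.** *If $\delta$ is sufficiently small and $t\le t_0(\delta)$, every ergodic minimizer of $\omega(h_u)$ either equals $\omega_{\rm full}$ or has density at most $3\delta/2$.*

This implies the Theorem. Almost all ergodic components of a minimizer are minimizers. Since $\omega_0$ has density $2\delta$, one of its components must be $\omega_{\rm full}$, and so $e=0$. Mixtures of $\omega_0$ and $\omega_{\rm full}$ then show that $f(\rho)=-2\mu(1-\rho)$ on $[2\delta,1]$. Every ground state with density in this interval therefore minimizes $\omega(h_u)$. Collecting its ergodic components other than $\omega_{\rm full}$ gives Eq. (7).

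To prove the Proposition, let $\omega\ne\omega_{\rm full}$ be an ergodic minimizer. Consider a torus of $L\times L$ cells, with $K=\sum_uh_u$. Restrict $\omega$ and $\omega_0$ to $L\times L$ cells, regard the results as states on the torus, and average over its translations. This gives density matrices $\varrho$ and $\varrho_0$, whose local expectations differ from those of $\omega$ and $\omega_0$ by $O(1/L)$. Conversely, any state on the torus can be cut open and used to tile the plane. Hence

$$
\operatorname{Tr}\varrho K=eL^2+O(L),\qquad K\ge eL^2-O(L). \tag{13}
$$

No operation can thus lower the energy of $\varrho$ by more than $O(L)$. We apply this to an operation with two steps. Below, $C$ denotes absolute constants, and $t\le1$.

### B. Locating the clusters

Let $L$ be a multiple of $M\ell$. Group the boxes into *superblocks* of $M\times M$ boxes, and choose one *seed* box at the same position in each. Denote the set of seeds by $\Gamma$.

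Let $\theta(n)$ equal $0$ for $n\le\nu$, equal $\pi/2$ for $n\ge2\nu$, and be linear in between. Given an occupation configuration $\sigma$, mark each box $x$ independently with probability $\sin^2\theta(N_x)$. Let $S$ be the set of boxes connected to a seed by a path of neighboring marked boxes, including both ends. Let $\partial S$ be the set of boxes outside $S$ that have a neighbor in $S$. Then $N_x>\nu$ on $S$ and $N_y<2\nu$ on $\partial S$.

Call $x\in S$ an *interface box* if $x$ or one of its neighbors has at most $2\nu$ particles. Let $I$ be the number of interface boxes, and let $G=\sum_{x\in S}m_x$. Lemma 2(b) gives

$$
|\partial S|\le8I,\qquad c\sqrt\delta\,\ell\,I\le G. \tag{14}
$$

We measure only $S$, using the diagonal Kraus operators

$$
F_S(\sigma)=\sqrt{\Pr(S\,|\,\sigma)},\qquad\sum_SF_S^2=1 .
$$

We write $\mathbb E$ for the joint average over the marks and over $\sigma$, drawn with probability $\varrho_{\sigma\sigma}$.

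The measurement multiplies the matrix element $K_{\sigma\sigma'}$ by $1-\beta(\sigma,\sigma')$, where

$$
\beta(\sigma,\sigma')=1-\sum_SF_S(\sigma)F_S(\sigma')\ge0 .
$$

Since $|\varrho_{\sigma\sigma'}|\le(\varrho_{\sigma\sigma}+\varrho_{\sigma'\sigma'})/2$, the resulting energy change obeys

$$
\Delta E_1\le\sum_\sigma\varrho_{\sigma\sigma}\sum_{\sigma'}|K_{\sigma\sigma'}|\,\beta(\sigma,\sigma'). \tag{15}
$$

A term contributes only if a particle hops between two neighboring boxes $x,y$ and changes $\theta(N_x)$ or $\theta(N_y)$. In particular, one of the two boxes has at most $2\nu$ particles in $\sigma$.

Let $\mathcal E$ be the event that $x$ or $y$ belongs to $S\cup\partial S\cup\Gamma$. It occurs exactly when one of them is a seed, or borders the cluster obtained with $x$ and $y$ unmarked. So $\mathcal E$ depends only on the marks of the other boxes, whose distribution is the same for $\sigma$ and $\sigma'$. Outside $\mathcal E$, those marks also determine $S$.

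Consequently $S$ is a function of a record that lists all other marks, and lists the marks of $x$ and $y$ only when $\mathcal E$ occurs. By the Cauchy-Schwarz inequality, the overlap $\sum\sqrt{pp'}$ of two probability distributions cannot decrease when outcomes are merged. Therefore

$$
\beta(\sigma,\sigma')\le\Pr(\mathcal E|\sigma)\,(1-\cos\Delta\theta_x\cos\Delta\theta_y)\le\Big(\frac\pi{2\nu}\Big)^2\Pr(\mathcal E|\sigma), \tag{16}
$$

where $\Delta\theta_x$ and $\Delta\theta_y$ are the changes of the two angles.

On $\mathcal E$, one of $x,y$ is an interface box, a box of $\partial S$, or a seed. At most $C\ell$ hopping terms, each of bounded amplitude, cross the boundary of any box. Equations (14)–(16) now give

$$
\Delta E_1\le C\,\delta^{-2}\ell^{-3}\,\big(\mathbb E I+|\Gamma|\big). \tag{17}
$$

The measurement therefore costs energy only at the interfaces and the seeds, however large the clusters are.

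### C. Replacing the clusters by gas

Given the outcome $S$, choose an integer $a$ uniformly from $\ell/2<a\le3\ell/4$. Let $X$ be the set of cells within distance $a$ of $S$. We discard the state on $X$ and insert the restriction of $\varrho_0$ to $X$. This changes the particle number, which is allowed because Eq. (13) holds in all number sectors.

Terms $h_u$ with $\operatorname{dist}(u,S)\ge a+2$ are unaffected. All other cells $u$ lie in boxes of $S\cup\partial S$. We distinguish two groups.

*Terms inside $X$*, with $\operatorname{dist}(u,S)\le a-1$. After the replacement, each has expectation $e+O(1/L)$. As $e\le0$, their sum is at most $O(L)$.

For their value before the replacement, note that this group contains every $x^{++}$ with $x\in S$. Each cell belongs to at most four such sets. By positivity and Eq. (11), the terms $P_u$ contribute at least $G/4$.

For $x\in S$, let $\Pi_x$ project onto configurations in which $x^+$ is full. Since $v_u\Pi_x=0$ for $u\in x$,

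$$
\sum_{u\in x}v_u\ge-\tau\ell^2(1-\Pi_x).
$$

On the range of $F_S$, Lemma 2(a) gives $1-\Pi_x\le m_x/c$. The terms $v_u$ in $S$ thus contribute at least $-\tau\ell^2G/c$. The remaining $v_u$ of this group lie in $\partial S$, and each contributes at least $-\tau$.

*Terms on the cut*, with $\operatorname{dist}(u,S)\in\{a,a+1\}$. Each $v_u$ changes by at most $2\tau$. The old expectation of $P_u$ is nonnegative. The new one is at most three times the mean particle number in the $3\times3$ block around $u$.

This block lies entirely in boxes of $\partial S$. Its inserted cells hold $4\delta$ particles each on average. The old state has fewer than $2\delta\ell^2$ particles in each box of $\partial S$. A given cell lies on the cut for at most two of the $\ell/4$ values of $a$. Averaged over $a$, the terms $P_u$ on the cut therefore cost at most

$$
\frac8\ell\cdot3\cdot9\,\big(4\delta\ell^2+2\delta\ell^2\big)\,|\partial S|\le C\delta\ell\,|\partial S| .
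$$

Adding the two groups, the replacement changes the energy by

$$
\Delta E_2\le-\Big(\frac14-\frac{\tau\ell^2}c\Big)\mathbb E G+C(\delta\ell+\tau\ell^2)\,\mathbb E|\partial S|+O(L). \tag{18}
$$

### D. Energy balance

Equation (13) requires $\Delta E_1+\Delta E_2\ge-O(L)$. Inserting Eqs. (14), (17) and (18) yields

$$
\Big[\frac14-C\Big(\sqrt\delta+\frac1{\delta^{5/2}\ell^4}+\frac{\tau\ell^2}{\sqrt\delta}\Big)\Big]\,\mathbb E G\le\frac{C\,|\Gamma|}{\delta^2\ell^3}+O(L). \tag{19}
$$

We choose first $\delta$ small, then $\ell$ large, and finally $t_0$ small, so that the bracket is at least $1/8$ for all $t\le t_0$. None of these choices depends on $M$, $L$ or $\omega$.

It remains to bound $G$ from below. Suppose a seed $s$ has $N_s\ge2\nu$, so that $s\in S$. If its superblock is not contained in $S$, it contains an interface box and contributes at least $c\sqrt\nu$ to $G$. If it is contained in $S$, each of its boxes with a hole contributes at least $c$, by Lemma 2(a). In both cases the superblock contributes at least $c\sqrt\nu$, unless fewer than $\sqrt\nu$ of its boxes contain a hole.

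Let $\pi_M$ be the probability of this exception in $\omega$. The state $\omega$ is ergodic and has a positive density of holes, so $\pi_M\to0$ as $M\to\infty$. Summing over the disjoint superblocks gives

$$
\mathbb E G\ge c\sqrt\delta\,\ell\,|\Gamma|\,\big[\Pr\nolimits_\omega(N_s\ge2\nu)-\pi_M-O(1/L)\big]. \tag{20}
$$

We insert this into Eq. (19) and divide by $|\Gamma|=(L/M\ell)^2$. Letting first $L\to\infty$ and then $M\to\infty$, we obtain

$$
\Pr\nolimits_\omega(N_s\ge2\nu)\le\frac C{\delta^{5/2}\ell^4}\le\frac\delta2 , \tag{21}
$$

where the last inequality is included in the choice of $\ell$. A box has $2\ell^2$ sites, so

$$
\rho(\omega)\le\frac{2\nu}{2\ell^2}+\frac\delta2=\frac{3\delta}2 .
$$

This proves the Proposition, and with it the Theorem, with $g_0=1/(2t_0)$. $\square$

## VI. Experimental considerations: longer-range hopping

The leading dipolar correction considered in Ref. [4] is a direct next-nearest-neighbor hopping of amplitude $J/3^{3/2}$. It amounts to the substitution

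$$
T\to T+3^{-3/2}\sum_{\langle\langle i,j\rangle\rangle}b_j^\dagger b_i . \tag{22}
$$

Assigning each new bond to its intermediate site preserves all the properties of $T_u$ listed in Sec. II. The Theorem therefore also holds with this correction. It does not cover the untruncated $1/r^3$ tail, or the auxiliary model of Ref. [4] in which the density-density term is removed.

As noted in Ref. [4], Eq. (1) describes the three-level atoms only for $|g|$ up to about 2. Our threshold $g_0$ depends on the constants of Lemma 1, which we obtained by compactness, and we do not claim that it lies in this range or below 5. The mean-field calculation of Sec. III A places the onset of phase separation at $g=-1/2$. This is only an estimate, but it suggests that filled domains could be observed in site-resolved images at accessible detunings.

## VII. Summary and conclusion

We have shown that the honeycomb model with density-dependent Peierls phases has no spin-liquid ground state at half filling once $g$ is sufficiently negative. Its ground states separate into the filled lattice and a dilute gas. The same holds at every fixed density between zero and one, with a threshold that depends on the density. The mechanism is that the nonlinear hopping has no zero modes at intermediate density, and that an interface costs more energy than a cut through the gas. Hence the second disordered regime of Ref. [4] cannot extend to strong coupling, and at the point $g=-5$ studied there the bound (6) already lies below the reported energy.

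The location of the onset of phase separation and the properties of the gas remain open. So does a proof of topological order in phase II, for which the evidence [4–6] is numerical and variational.

## References

[1] G. Semeghini *et al.*, Science **374**, 1242 (2021).

[2] V. Lienhard *et al.*, Phys. Rev. X **10**, 021031 (2020).

[3] S. Ohler, M. Kiefer-Emmanouilidis, A. Browaeys, H. P. Büchler, and M. Fleischhauer, New J. Phys. **24**, 023017 (2022).

[4] S. Ohler, M. Kiefer-Emmanouilidis, and M. Fleischhauer, Phys. Rev. Research **5**, 013157 (2023); arXiv:2202.03860.

[5] P. S. Tarabunga, G. Giudici, T. Chanda, and M. Dalmonte, Phys. Rev. B **108**, 075118 (2023).

[6] B. Bock, S. Ohler, and M. Fleischhauer, arXiv:2505.23409.

[7] K. P. Schmidt, J. Dorier, A. Läuchli, and F. Mila, Phys. Rev. B **74**, 174508 (2006).

[8] J. K. Freericks, E. H. Lieb, and D. Ueltschi, Commun. Math. Phys. **227**, 243 (2002).

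[9] D. Ueltschi, J. Stat. Phys. **116**, 681 (2004).

[10] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996).

[11] N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[12] C. Yin and A. Lucas, arXiv:2603.13212.

[13] R. Peierls, Proc. Cambridge Philos. Soc. **32**, 477 (1936).

[14] J. L. Lebowitz, A. Mazel, and E. Presutti, J. Stat. Phys. **94**, 955 (1999).

[15] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, Berlin, 1987).

[16] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969).

[17] I. A. Dynnikov and S. P. Novikov, Moscow Math. J. **3**, 419 (2003).
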